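\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\DA}{\mathrm{DA}}

\begin{document}

\title{The exact domain of local non-bossiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With responsive priorities, the student-optimal stable mechanism (DA) is locally non-bossy: a student who alters her report but keeps her school also keeps her schoolmates. We identify all the admission rules that guarantee this property. They are the rules with \emph{rising standards}, which admit applicants in priority order and require a weakly higher standard for each additional seat. For every substitutable rule satisfying the law of aggregate demand, we also find the exact number of schoolmates that a student can replace. One reserved seat can be enough for her to replace all of them. Rising standards also form a maximal domain for the existence of a stable and strategy-proof mechanism when students care about their colleagues. Deciding whether DA is locally non-bossy in one given market is coNP-complete.
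\end{abstract}

\maketitle

\section{Introduction}

Many school districts assign students through the \emph{student-optimal stable mechanism} (DA) of Gale and Shapley (1962). Although DA is strategy-proof, it is \emph{bossy}: by changing her report, a student may move other students while staying where she is. Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024, Theorem 1) discovered that this influence never reaches her own school. They call this property \emph{local non-bossiness}, and they show that it keeps DA strategy-proof for students who care first about their school and then about their schoolmates.

Their theorem concerns \emph{responsive} schools, each of which fills a fixed number of seats following one priority order. Reserves, quotas, and flexible class sizes lie outside that model. The same authors give two examples of non-responsive schools at which DA is locally bossy. This leaves two questions. Which admission rules preserve local non-bossiness? And how large is the failure under the other rules?

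In this paper, we answer both questions. The answers depend on one notion. The \emph{replacement} of an admitted student is the rejected applicant, if any, whom the school would admit were that student to withdraw.

We start with the size of the failure. Call a choice function \emph{regular} if it is substitutable and satisfies the law of aggregate demand. To each regular choice function $C$ we attach an integer $\beta(C)$, defined from $C$ alone in terms of replacements. We show that, in a market with regular choice functions, a student who stays at a school using $C$ can replace at most $\beta(C)$ of her schoolmates, and that this bound is attained in a market with two schools (Theorem \ref{bound}). Responsive choice functions have $\beta=0$, which gives back the original theorem. A school that reserves $p$ of its $q$ seats, with $0<p<q$, has $\beta=\max\{p,q-p\}$ for suitable populations (Proposition \ref{reserves}). Thus a student may be able to replace half of the class or more.

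Secondly, we characterize the rules that guarantee local non-bossiness. A school has \emph{rising standards} if it admits applicants in priority order, and the standard required for its $k$-th seat weakly increases with $k$. Equivalently, it maximizes the sum of its students' values net of a convex enrollment cost. DA is locally non-bossy at every such school, provided only that the other schools are regular. For any other choice function, regular or not, a second school with one seat is enough to make DA locally bossy or to eliminate all stable matchings (Theorem \ref{domain}). In particular, among rules that never leave a seat empty while rejecting someone, local non-bossiness characterizes responsiveness. One might also hope for a simple test that applies to each given market. None exists unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{hard}).

Thirdly, we turn to preferences over colleagues. In every regular market, local non-bossiness of DA is necessary as well as sufficient for the existence of a stable and strategy-proof mechanism (Theorem \ref{colleagues}). Rising standards form a maximal domain for this purpose too (Corollary \ref{maxcoll}).\\

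\noindent\textbf{Related literature.} Non-bossiness goes back to Satterthwaite and Sonnenschein (1981), and Ergin (2002) characterizes the responsive priorities for which DA satisfies it. The closest work is Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024). From them we take local non-bossiness, local group strategy-proofness, the domain of preferences over colleagues, and the device of comparing a report with one that ranks the assigned school first. We do not use their results. The part of local non-bossiness that concerns unassigned students is a form of the rural hospital theorem (cf.\ Bando and Imamura, 2016).

Our replacement graph is a version of the vacancy chains of Blum, Roth, and Rothblum (1997). Its acyclicity (Lemma \ref{acyclic}) is the stable improvement cycle argument of Erdil and Ergin (2008), which Erdil and Kumano (2019) extend to substitutable priorities. Testing a choice function against an auxiliary one-seat school is the method of Hatfield and Milgrom (2005). Ehlers and Yenmez (2026) use it to delimit strategy-proofness under general constraints.

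Chambers and Yenmez (2018) and Dong, Garg, and Dean (2026) characterize responsive choice. The latter show that an acceptant and substitutable rule is responsive exactly when, in each pool, at most one admitted student can be displaced by a single newcomer. Our Lemma \ref{classification} is a counterpart of that result, with withdrawals in place of arrivals and without acceptance. Those two characterizations do not concern incentives under DA.

Section \ref{model} sets out the model. Section \ref{size} measures the local bossiness of DA, Section \ref{char} determines when it vanishes, and Section \ref{ext} treats preferences over colleagues. Section \ref{end} concludes. Two proofs are deferred to the appendices.

\section{Model}\label{model}

There are finite sets $N$ of students and $S$ of schools, and an outside option $s_0$. Put $S_0=S\cup\{s_0\}$. Student $i$ has a strict linear order $P_i$ on $S_0$, with weak version $R_i$. We say that she \emph{lists} $s,t$ when these are the only schools she prefers to $s_0$, in that order. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$.

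A \textbf{choice function} is a map $C:2^N\to2^N$ with $C(X)\subseteq X$ that is \textbf{consistent}: $C(X)\subseteq Y\subseteq X$ implies $C(Y)=C(X)$. Any strict preference over sets of students induces one. A choice function $C$ is:
\begin{itemize}
\item \textbf{substitutable} if $Y\subseteq X$ implies $C(X)\cap Y\subseteq C(Y)$;
\item \textbf{regular} if it is substitutable and satisfies the \textbf{law of aggregate demand} (LAD), that is, $Y\subseteq X$ implies $|C(Y)|\le|C(X)|$;
\item \textbf{acceptant} if, for some $q$, $|C(X)|=\min\{q,|X|\}$ for all $X$;
\item \textbf{responsive} with $q$ seats if $C(X)$ always consists of the best $\min\{q,|X|\}$ members of $X$ under a fixed priority order on $N$.
\end{itemize}
Substitutability and LAD together imply consistency. A \textbf{context} $[N,S,(C_s)_{s\in S}]$ gives each school a choice function, and it is \textbf{regular} when all of them are. The outside option has the regular choice function $C_{s_0}(X)=X$.

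A matching is a map $\mu:N\to S_0$, and $\mu(s)=\{i:\mu(i)=s\}$ is the \textbf{class} of $s$. Given a profile $P$, the \textbf{demand} for $s$ is
$$D_s(\mu,P)=\{i\in N: s\,R_i\,\mu(i)\}.$$
The matching is \textbf{stable} if $C_s(D_s(\mu,P))=\mu(s)$ for all $s\in S_0$.\footnote{For $s_0$, this is individual rationality. For a school, by consistency, it says that the school keeps exactly its class when offered any group of students who would like to move there. Under substitutability it suffices to check groups of at most one student, so this is the usual pairwise stability.} Consistency has the following consequence, since demands shrink and still contain the classes.
\begin{quote}
\textbf{(M)} If $\mu$ is stable under $P$, and $\{s:s\,Q_i\,\mu(i)\}\subseteq\{s:s\,P_i\,\mu(i)\}$ for every $i$, then $\mu$ is stable under $Q$.
\end{quote}

When all choice functions are substitutable, there is a stable matching $\DA(P)$ that every student weakly prefers to every stable matching. It is computed by the deferred acceptance algorithm, in which students apply down their lists and each school holds its choice among the new applicants and those it already holds (Roth, 1984; Hatfield and Milgrom, 2005; Ayg\"un and S\"onmez, 2013).

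A mechanism $\Phi$ maps profiles to matchings. We write $\Phi_i(P)$ for the assignment of $i$ and $\Phi_s(P)$ for the class of $s$. It is \textbf{stable} if its outcomes are, and \textbf{strategy-proof} if no student obtains a better assignment by misreporting. It is \textbf{locally group strategy-proof} if no subset of a class $\Phi_s(P)$, $s\in S_0$, has a joint misreport that benefits one of its members and harms none of them.

\begin{definition}
A mechanism $\Phi$ is \textbf{locally non-bossy at} $s\in S_0$ if $\Phi_s(P)=\Phi_s(P_i',P_{-i})$ whenever $\Phi_i(P)=\Phi_i(P'_i,P_{-i})=s$. It is \textbf{locally non-bossy} if this holds at every $s\in S_0$.
\end{definition}

\section{The extent of local bossiness under DA}\label{size}

Let $C$ be regular and $x\in C(X)$. Define $r(x,X)=C(X-x)\setminus C(X)$. Substitutability gives
$$C(X-x)=(C(X)-x)\cup r(x,X),$$
and LAD gives $|r(x,X)|\le1$. The member of $r(x,X)$, if there is one, is the \textbf{replacement} of $x$ in $X$.

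\begin{definition}
A \textbf{switch} of a regular choice function $C$ is a triple $(i,Y,Z)$ with $i\in Y\subseteq Z\subseteq N$ and $i\in C(Z)$ such that
$$|C(Y)|=|C(Z)|\qquad\text{and}\qquad r(i,Z)\subseteq Y\setminus C(Y).$$
Its \textbf{size} is $|C(Z)\setminus C(Y)|$. Let $\beta(C)$ be the largest size of a switch, or zero if there is no switch.
\end{definition}

In a switch, some applicants withdraw, the school refills all their seats, and the replacement of $i$ is left waiting. Switches describe what a student can do to her class.

\begin{theorem}\label{bound}
Let $C$ be a regular choice function.
\begin{itemize}
\item[(i)] In every regular context in which $s\in S_0$ uses $C$, if $\DA_i(P)=\DA_i(P_i',P_{-i})=s$, then the two classes of $s$ have the same size and
$$|\DA_s(P)\setminus \DA_s(P'_i,P_{-i})|\le\beta(C).$$
\item[(ii)] Let $(i,Y,Z)$ be a switch of size $m\ge1$. There is a context with a school $s$ that uses $C$ and one responsive school with $m$ seats in which, for some $P$ and $P_i'$,
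$$\DA_s(P)=C(Z)\qquad\text{and}\qquad\DA_s(P'_i,P_{-i})=C(Y).$$
\end{itemize}
Hence, over all regular contexts, the largest number of schoolmates that a student can replace while staying at a school that uses $C$ is exactly $\beta(C)$.
\end{theorem}

The idea behind the bound is as follows. At the DA outcome, let each student point to her replacement. The resulting graph has no cycles. Suppose that $i$ stops applying to the schools that reject her. Every student who gains from this points to another student who gains, or to $i$. So the replacement of $i$ cannot gain, because that would close a cycle. The change in the demand for the school of $i$ is therefore a switch.

Formally, fix a regular context and $\mu=\DA(P)$. Write $r_\mu(x)$ for the set $r(x,D_s(\mu,P))$ computed with $C_s$, where $s=\mu(x)$. The \textbf{replacement graph} has an arc $x\to y$ when $r_\mu(x)=\{y\}$. In that case $\mu(x)\,P_y\,\mu(y)$. Unassigned students have no replacement.

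\begin{lemma}\label{acyclic}
The replacement graph has no directed cycle.
\end{lemma}

\begin{proof}
Given a cycle, let $\nu$ assign each of its members to the school of her predecessor, and agree with $\mu$ elsewhere. The members of the cycle are strictly better off. Fix $s\in S_0$, and put $D=D_s(\mu,P)$ and $D'=D_s(\nu,P)$. Let $L$ be the set of members of the cycle in $\mu(s)$, and $E$ the set of their successors. Then $\nu(s)=(\mu(s)\setminus L)\cup E$, $|\nu(s)|=|\mu(s)|$, and $\nu(s)\subseteq D'\subseteq D\setminus L$.

Each member of $\mu(s)\setminus L$ is chosen from $D$. Each member of $E$ is chosen from $D-x$ for some $x\in L$. All these sets contain $D'$, so $\nu(s)\subseteq C_s(D')$ by substitutability. By LAD, $|C_s(D')|\le|C_s(D)|=|\nu(s)|$. Thus $C_s(D')=\nu(s)$ for all $s$, and $\nu$ is stable. This contradicts the student-optimality of $\mu$.
\end{proof}

\begin{lemma}\label{gainers}
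Let $K\subseteq N$ be non-empty, $Q=(Q_K,P_{-K})$, and $\nu=\DA(Q)$. Suppose that $Q_h$ ranks $\nu(h)$ first for each $h\in K$, and that $\nu(x)\,R_x\,\mu(x)$ for each $x\in N$. Let $I=\{x:\nu(x)\ne\mu(x)\}$. Then:
\begin{itemize}
\item[(i)] $|\nu(s)|=|\mu(s)|$ for all $s\in S_0$;
\item[(ii)] in the replacement graph of $\mu$, every member of $I$ points to a member of $I\cup K$;
\item[(iii)] some $h\in K\setminus I$ points to no member of $I\cup K$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x\in D_s(\nu,Q)$, then $s\,R_x\,\nu(x)$. Indeed, either $Q_x=P_x$, or $x\in K$ and $s=\nu(x)$. Hence $D_s(\nu,Q)\subseteq D_s(\mu,P)$, and LAD gives $|\nu(s)|\le|\mu(s)|$. Both sides sum to $|N|$ over $S_0$, which proves (i).

Let $x\in I$, $s=\mu(x)$, $D=D_s(\mu,P)$, and $D'=D_s(\nu,Q)$. Since $\nu(x)\,P_x\,s$, we have $D'\subseteq D-x$. By LAD and (i), $|C_s(D-x)|\ge|C_s(D')|=|C_s(D)|$. So $x$ has a replacement $y$, and $\mu(y)\neq s$. If $y\notin I\cup K$, then $y$ has the same report and assignment in both situations, so $y\in D'$. Substitutability then gives $y\in C_s(D')=\nu(s)$, contradicting $y\notin I$. This proves (ii).

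By Lemma \ref{acyclic}, some member of $I\cup K$ points to no member of $I\cup K$. By (ii), she is not in $I$.
\end{proof}

Before proving the theorem, we record what this says about coalitions.

\begin{proposition}\label{coalition}
In a regular context, let $\mu=\DA(P)$ and $\mu'=\DA(P'_K,P_{-K})$, where $K\neq\emptyset$ and $\mu'(h)\,R_h\,\mu(h)$ for all $h\in K$. There is $h\in K$ such that no student $x$ with $\mu(x)=\mu(h)$ and $r_\mu(x)=r_\mu(h)$ strictly prefers $\mu'(x)$ to $\mu(x)$.
\end{proposition}

\begin{proof}
For $h\in K$, let $Q_h$ rank $\mu'(h)$ first and, if it is different, $\mu(h)$ second. By (M), both $\mu$ and $\mu'$ are stable under $Q=(Q_K,P_{-K})$. So $\nu=\DA(Q)$ agrees with $\mu'$ on $K$, and every student outside $K$ weakly prefers $\nu$ to both $\mu$ and $\mu'$. Lemma \ref{gainers} applies, and $I$ contains everyone who strictly prefers $\mu'$ to $\mu$. Take $h$ as in part (iii). By part (ii), a student $x$ with $r_\mu(x)=r_\mu(h)$ is not in $I$.
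\end{proof}

Taking $x=h$ recovers the known fact that no coalition can make all its members strictly better off (Dubins and Freedman, 1981; Hatfield and Kojima, 2009). In particular, DA is strategy-proof in regular contexts.

\begin{proof}[Proof of Theorem \ref{bound}]
\textbf{(i)} Keep $P_{-i}$ fixed. Let $P^-_i$ rank $s$ first. Let $P_i^+$ rank above $s$ exactly the alternatives that are above $s$ in $P_i$ or in $P_i'$. Under either report, $i$ is assigned to $s$. She gets nothing below $s$, as she could otherwise gain by reporting $P_i$. She gets nothing above $s$ under $P_i^+$, as she could otherwise manipulate at $P_i$ or at $P'_i$.

For each of the four reports $Q_i\in\{P_i^-,P_i,P_i',P_i^+\}$, let $A(Q_i)$ be the demand for $s$ at $\DA(Q_i,P_{-i})$. The class of $s$ is $C(A(Q_i))$. When the set of alternatives that $i$ ranks above $s$ shrinks, the old outcome stays stable by (M). All other students are then weakly better off, and the demand for $s$ shrinks. With $Y=A(P_i^-)$ and $Z=A(P_i^+)$, we get
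$$i\in Y\subseteq A(P_i)\subseteq Z\qquad\text{and}\qquad Y\subseteq A(P'_i)\subseteq Z.$$

Apply Lemma \ref{gainers} to the change from $P_i^+$ to $P_i^-$, with $K=\{i\}$. Part (i) gives $|C(Y)|=|C(Z)|$. By part (iii), the replacement of $i$ in $Z$, if she exists, keeps her assignment. She therefore still demands $s$ and is still not admitted, so $r(i,Z)\subseteq Y\setminus C(Y)$. Thus $(i,Y,Z)$ is a switch.

By LAD, the classes $C(A(P_i))$ and $C(A(P_i'))$ both have $|C(Z)|$ members. By substitutability, both contain $C(Y)\cap C(Z)$. So at most $|C(Z)\setminus C(Y)|\le\beta(C)$ members of the first are missing from the second.\medskip

\noindent\textbf{(ii)} Let $W=C(Z)\setminus C(Y)$ and $V=C(Y)\setminus C(Z)$. Both sets have $m$ members. By substitutability, $W\cap Y=\emptyset$ and $i\in C(Y)\cap C(Z)$. Add a responsive school $t$ with $m$ seats that ranks $V$ first, then $i$, then $W$, and then everyone else. In the profile $P$:
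\begin{itemize}
\item student $i$ and the members of $W$ list $t,s$;
\item the members of $V$ list $s,t$;
\item the remaining members of $Y$ list $s$, and all other students list nothing.
\end{itemize}
Let $P_i'$ list only $s$. Under $(P_i',P_{-i})$, the set $Y$ applies to $s$ and $W$ applies to $t$. Only the students in $Y\setminus C(Y)$ are rejected, and they list no other school. Hence $\DA_s(P'_i,P_{-i})=C(Y)$.

Now let $\mu=\DA(P)$, $V'=V\setminus\mu(s)$, and $W'=W\setminus\mu(t)$. The demand for $t$ is $V'\cup\{i\}\cup W$. Suppose that $|V'|<m$. Then $t$ admits $V'$, $i$, and $m-|V'|-1$ members of $W$. So $|W'|=|V'|+1$, and the demand for $s$ is
$$D=(Y-i)\cup W'\subseteq Z-i.$$
Because $r(i,Z)\subseteq Y\setminus C(Y)$, the set $C(Z-i)=(C(Z)-i)\cup r(i,Z)$ is disjoint from $V$ and contained in $(Y-i)\cup W$. It also contains $W$. By substitutability, $C(D)$ contains $C(Z-i)\setminus W$ and $W'$. Since $C(D)=\mu(s)$, it contains $V\setminus V'$ too. These three sets are disjoint, so
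$$|C(D)|\ge\big(|C(Z-i)|-m\big)+\big(|V'|+1\big)+\big(m-|V'|\big)>|C(Z-i)|,$$
which contradicts LAD.

Therefore $V'=V$, school $t$ admits exactly $V$, and the demand for $s$ is $Y\cup W$. As $C(Z)\subseteq Y\cup W\subseteq Z$, consistency gives $\mu(s)=C(Z)$.
\end{proof}

\begin{remark}\label{top}
Suppose that DA is locally bossy at $s$ in a regular context. Two reports of some student $i$ then place her at $s$ with different classes. At least one of them, say $P_i$, yields a different class from the report $P_i^-$ that ranks $s$ first. By (M), Lemma \ref{gainers} applies to the change from $P_i$ to $P_i^-$, with $K=\{i\}$. The class keeps its size, so some schoolmate of $i$ leaves $s$ and is strictly better off. \hfill$\Box$
\end{remark}

The next lemma helps to evaluate $\beta$.

\begin{lemma}\label{differ}
Let $C$ be regular.
\begin{itemize}
\item[(i)] If $(i,Y,Z)$ is a switch and $w\in C(Z)\setminus C(Y)$, then $r(w,Z)\ne r(i,Z)$.
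\item[(ii)] If $i,w\in C(Z)$ and $\emptyset\neq r(w,Z)\ne r(i,Z)$, then $(i,Z-w,Z)$ is a switch of size one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By substitutability, $Y\subseteq Z-w$. By LAD, $|C(Z-w)|\ge|C(Y)|=|C(Z)|$, so $r(w,Z)=\{y\}$ for some $y$. If also $r(i,Z)=\{y\}$, then $y\in Y\setminus C(Y)$. But $y\in C(Z-w)\cap Y\subseteq C(Y)$, a contradiction.

(ii) Write $r(w,Z)=\{y\}$, so that $C(Z-w)=(C(Z)-w)+y$. The replacement of $i$ in $Z$, if any, is a member of $Z\setminus C(Z)$ other than $y$. She therefore belongs to $(Z-w)\setminus C(Z-w)$.
\end{proof}

Consider a school with $q$ seats and one priority order that \textbf{reserves} $p$ seats for a minority, where $0<p<q$. It first admits its best minority applicants, up to $p$ of them, and then fills the remaining seats by priority. This rule is acceptant and substitutable (Hafalir, Yenmez, and Yildirim, 2013), hence regular.

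\begin{proposition}\label{reserves}
A reserve rule satisfies $\beta(C)\le\max\{p,q-p\}$. Equality holds whenever there are $2(q-p)$ majority students who all outrank some $2p$ minority students.
\end{proposition}

\begin{proof}
Fix a pool $Z$. If no minority applicant is rejected, or more than $p$ are admitted, every admitted student is replaced by the best rejected applicant, if there is one. Otherwise, exactly $p$ minority students are admitted. Each of them is replaced by the best rejected minority applicant, and each of the other $q-p$ admitted students by the best rejected applicant. Lemma \ref{differ}(i) gives the bound.

Now let $Z$ consist of the two groups in the statement. Let $A$ and $B$ be the better halves of the majority and the minority group, so that $C(Z)=A\cup B$. When $A$ or $B$ withdraws, its seats go to the worse half of its own group. The replacement of a student in $Z$ also comes from her own group. Hence $(i,Z\setminus A,Z)$ is a switch of size $q-p$ for $i\in B$, and $(i,Z\setminus B,Z)$ is a switch of size $p$ for $i\in A$.
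\end{proof}

With $p=1$, the holder of the reserved seat can thus replace all her $q-1$ schoolmates.

\begin{example}
School $s$ has two seats, one of them reserved for the minority $\{1,2\}$, and priority order $3,4,1,2$. School $t$ has one seat and priority order $4,1,3,2$. Student $2$ lists $s$, student $3$ lists $t,s$, and student $4$ lists $s,t$. If student $1$ lists only $s$, her class is $\{1,4\}$. If she lists $t,s$, she displaces $3$ from $t$, who displaces $4$ from $s$, who displaces $1$ from $t$. Student $1$ then takes the reserved seat, and her class is $\{1,3\}$. \hfill$\Box$
\end{example}

\section{A characterization of rising standards via local non-bossiness}\label{char}

Given a priority order $\succ$ and $i\in X$, let $\mathrm{rank}_X(i)=1+|\{j\in X:j\succ i\}|$.

\begin{definition}
A choice function $C$ has \textbf{rising standards} if there are a priority order $\succ$ and integers $\kappa(i)\ge0$, with $\kappa(i)\ge\kappa(j)$ whenever $i\succ j$, such that
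$$C(X)=\{i\in X:\mathrm{rank}_X(i)\le\kappa(i)\}\qquad\text{for all }X\subseteq N.$$
\end{definition}

Student $i$ meets the standard of the first $\kappa(i)$ seats, and the school offers its $k$-th seat to its $k$-th best applicant if she meets the standard of that seat. Responsive rules are those with constant $\kappa$. The class is larger than that. With $1\succ2\succ3$ and $\kappa=(2,2,1)$, the school admits $1$ and $2$ together, but admits $3$ only when she applies alone.

Equivalently, $C(X)$ maximizes $\sum_{i\in A}v_i-c(|A|)$ over $A\subseteq X$, where $c$ is convex and the values $v_i$ differ from each other and from the marginal costs $c_k=c(k)-c(k-1)$.\footnote{Given $v$ and $c$, order students by value and let $\kappa(i)$ be the number of $k\le|N|$ with $c_k<v_i$. Conversely, take $c_k=k$ and $v_i=\kappa(i)+\varepsilon_i$, with $\varepsilon_i\in(0,1)$ strictly decreasing down the priority order.}

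Say that a regular $C$ has \textbf{common replacements} if $r(x,X)=r(x',X)$ for all $X$ and all $x,x'\in C(X)$. The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{classification}
A choice function has rising standards if and only if it is regular and has common replacements.
\end{lemma}

By Lemmas \ref{differ} and \ref{classification}, a regular choice function satisfies $\beta(C)=0$ if and only if it has rising standards. The necessity part of the next theorem does not even assume regularity.

\begin{theorem}\label{domain}
\leavevmode
\begin{itemize}
\item[(i)] In a regular context, $\DA$ is locally non-bossy at $s_0$ and at every school with rising standards. In particular, it is locally non-bossy whenever all schools have rising standards.
\item[(ii)] Let $C$ be any choice function on $N$ that does not have rising standards. There is a context with a school $s$ that uses $C$ and one responsive school $t$ with one seat in which either some profile has no stable matching, or $\DA$ is well defined and locally bossy. Its students are those of $N$ and at most one more, whom $s$ ignores.
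\end{itemize}
\end{theorem}

\begin{proof}
(i) The outside option has common replacements, and so do schools with rising standards, by Lemma \ref{classification}. Lemma \ref{differ}(i) gives $\beta=0$, and Theorem \ref{bound}(i) applies.

(ii) There are three cases.\medskip

\noindent\emph{\textbf{Case I.} $C$ is regular.} By Lemma \ref{classification}, there are $Z$ and $i,w\in C(Z)$ with $r(i,Z)\neq r(w,Z)$. One of these two sets is non-empty, so Lemma \ref{differ}(ii) provides a switch of size one. Apply Theorem \ref{bound}(ii).\medskip

\noindent\emph{\textbf{Case II.} $C$ is not substitutable.} We follow Hatfield and Milgrom (2005). Adding students one at a time, we find $X$, $j\notin X$, and $k\in X$ with $k\in C(X+j)\setminus C(X)$. Let $t$ rank $k$ above $j$. Student $j$ lists $t,s$, student $k$ lists $s,t$, the rest of $X$ lists $s$, and the others list nothing. Suppose that $\mu$ is stable. If $\mu(j)=t$, the demand for $s$ is $X$, so $k$ is rejected, demands $t$, and outranks $j$ there. If $\mu(j)\ne t$, the demand for $s$ is $X+j$, so $k$ is admitted and $j$ is the only student who demands $t$. Both possibilities contradict stability.\medskip

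\noindent\emph{\textbf{Case III.} $C$ is substitutable and violates LAD.} There are $X$ and $j\notin X$ with $|C(X+j)|<|C(X)|$. By consistency, $j\in C(X+j)$. So there are distinct students $k,\ell\in C(X)\setminus C(X+j)$. Add a student $h$, and extend $C$ by $C(A)=C(A-h)$. The extension is consistent and substitutable, so DA is well defined. Let $t$ rank $k$ above $h$ above $j$. Student $h$ lists $t$, and the others have the lists described in Case II.

In every stable matching $h$ demands $t$, so $j$ is not at $t$ and the demand for $s$ is $X+j$. Then $k$ is rejected by $s$ and takes $t$, and both $h$ and $\ell$ are unassigned. If $h$ lists nothing instead, DA assigns $j$ to $t$ and $C(X)$ to $s$. Now $h$ is still unassigned, but $\ell$ is not. Thus DA is locally bossy at $s_0$.
\end{proof}

Hence rising standards form the unique maximal domain of choice functions that includes the one-seat responsive rules and guarantees that DA exists and is locally non-bossy.

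A rule with rising standards always admits an initial segment of its applicants. If it is acceptant, it is therefore responsive. This shows that the failure found by Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024, Appendix B) for one acceptant rule occurs for all non-responsive ones.

\begin{corollary}
An acceptant choice function guarantees that $\DA$ exists and is locally non-bossy, whatever the responsive rules of the other schools, if and only if it is responsive.
\end{corollary}

\begin{remark}
When all schools have rising standards, the members of a class have the same replacement. Proposition \ref{coalition} then says that, in any joint misreport that harms no member of the coalition, some member comes from a class in which \emph{nobody} gains. Local group strategy-proofness is the special case of a coalition contained in one class. \hfill$\Box$
\end{remark}

Theorem \ref{domain} concerns a guarantee that holds whatever the other schools do. In a particular context, DA can be locally non-bossy without rising standards, for instance when there is one regular school. For ordinary non-bossiness and responsive priorities, Ergin (2002) settles the question context by context, through cycles involving two schools and three students. The local property admits no efficiently checkable criterion unless $\mathrm P=\mathrm{NP}$.

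\begin{theorem}\label{hard}
Consider contexts in which each seat is filled by priority from its own list of eligible students, one school has two seats with disjoint lists, and all other schools have one seat. Deciding whether $\DA$ is locally non-bossy in such a context is coNP-complete.
\end{theorem}

The proof is in Appendix \ref{appB}.

\section{Stability and incentives with preferences over colleagues}\label{ext}

Following Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024), let $\mathcal D_{\rm c}$ be the domain of \textbf{school-lexicographic preferences over colleagues}. Each student $i$ has a complete and transitive preference over matchings. She compares matchings that give her different assignments according to some strict order $P_i$ on $S_0$. She compares those that give her the same assignment by her class alone, in an arbitrary way.

A mechanism on $\mathcal D_{\rm c}$ may use all this information. It is stable if its outcome is stable under the induced profile $P$, and strategy-proof if no misreport yields a matching that the student strictly prefers. DA induces a mechanism on $\mathcal D_{\rm c}$ by being applied to $P$.

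\begin{theorem}\label{colleagues}
In every regular context, the following are equivalent:
\begin{itemize}
\item[(a)] $\DA$ is locally non-bossy;
\item[(b)] there is a stable and locally group strategy-proof mechanism;
\item[(c)] there is a stable and strategy-proof mechanism on $\mathcal D_{\rm c}$.
\end{itemize}
When they hold, $\DA$ is the only mechanism as in (b), and it induces the only mechanism as in (c).
\end{theorem}

\begin{proof}
We first show that a stable and strategy-proof mechanism, on either domain, must select $\DA(P)$. This is the argument of Alcalde and Barber\`a (1994). Let $\mu=\DA(P)$ and let $\eta$ be stable under $P$. Then $D_s(\mu,P)\subseteq D_s(\eta,P)$, so $|\mu(s)|\le|\eta(s)|$ for all $s\in S_0$, and summing shows that equality holds. As $\mu(s_0)\subseteq\eta(s_0)$, all stable matchings leave the same students unassigned. Now suppose that the mechanism does not give $\mu(i)$ to some student $i$. Then it gives her something worse, and $\mu(i)$ is a school. If she lists only $\mu(i)$, the matching $\mu$ stays stable by (M), so every stable matching assigns her to $\mu(i)$. This is a profitable misreport.

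It remains to compare the three properties for DA itself.

\emph{(a)$\Leftrightarrow$(c).} No student can improve her assignment under DA. So a profitable misreport on $\mathcal D_{\rm c}$ must keep her assignment and change her class. Conversely, any report that does so is profitable for a student who prefers the new class.

\emph{(b)$\Rightarrow$(a).} If DA is locally bossy, then by Remark \ref{top} some student can keep her assignment and benefit a schoolmate. The two of them form a manipulating coalition.

\emph{(a)$\Rightarrow$(b).} Suppose that $K\subseteq\DA_s(P)$ obtains $\mu'$ by misreporting, that no member is harmed, and that the set $G$ of members who strictly gain is non-empty. Starting from $P$, let the members of $K\setminus G$ move $s$ to the top of their rankings, one at a time. By strategy-proofness and (a), the class of $s$ never changes. At the resulting profile, the members of $G$ are truthful and assigned to $s$. Let each $h\in G$ now rank $\mu'(h)$ first. Then $\mu'$ is stable by (M), so DA gives $\mu'(h)$ to each $h\in G$. All members of $G$ strictly gain, contradicting Proposition \ref{coalition}.
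\end{proof}

In particular, Theorem \ref{hard} also applies to (b) and (c).

\begin{corollary}\label{maxcoll}
If all schools have rising standards, then (b) and (c) hold. If a choice function does not have rising standards, then both fail in the two-school context of Theorem \ref{domain}(ii).
\end{corollary}

\begin{proof}
The first claim and Case I follow from Theorems \ref{domain} and \ref{colleagues}. In Case II there is no stable mechanism.

In Case III, take a stable and strategy-proof mechanism on either domain. When $h$ lists $t$, the stable matching is unique and leaves $h$ and $\ell$ unassigned. Suppose that $h$ lists nothing. If $j$ listed only $t$, the demand for $s$ would be $X$, student $k$ would be at $s$, and every stable matching would assign $j$ to $t$. By strategy-proofness, $j$ also gets $t$ when she lists $t,s$. So the class of $s$ is $C(X)$, which contains $\ell$. Thus, by dropping $t$, student $h$ stays unassigned and moves $\ell$ from $s_0$ to $s$. This is a manipulation by $\{h,\ell\}$. On $\mathcal D_{\rm c}$, it is a manipulation by $h$ alone if she prefers the new set of unassigned students.
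\end{proof}

\section{Concluding remarks}\label{end}

A regular school is safe from the influence of its own students, in every regular market, exactly when the applicant who fills a vacancy does not depend on who created it. A single waiting list with a convex enrollment cost has this feature, and nothing else does. Reserves keep DA stable and strategy-proof in the standard model, but they can create separate waiting lists. A student attached to one list may then change the students admitted through another, and $\beta$ measures exactly how many.

We leave two questions open. The reduction in Theorem \ref{hard} uses eligibility lists, and we do not know the complexity of the problem when all schools are acceptant. We also do not treat matching with contracts, where a student could change her terms without changing her school.

\appendix

\section{Proof of Lemma \ref{classification}}\label{appA}

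Suppose that $C$ has rising standards. Ranks can only improve when applicants leave, so $C$ is substitutable. Since $\kappa$ is monotone, $C(X)$ is an initial segment of $X$, and $|C(X)|\ge k$ if and only if at least $k$ members of $X$ have $\kappa\geq k$. This gives LAD. Let $m=|C(X)|$ and $x\in C(X)$. The set $C(X-x)$ is an initial segment of $X-x$ with $m-1$ or $m$ members. So the only possible replacement of $x$ is the student $y$ of rank $m+1$ in $X$. If she exists, she is the replacement if and only if $\kappa(y)\ge m$. This does not depend on $x$.

Conversely, suppose that $C$ is regular and has common replacements. We construct $\succ$ and $\kappa$, and then show that they represent $C$.\medskip

\noindent\emph{Step 1: construction.} Put $N_0=N$, and begin a list with the members of $C(N_0)$ in any order. If $C(N_k)\neq\emptyset$, let $a_k$ be its earliest listed member, put $N_{k+1}=N_k-a_k$, and append to the list the replacement of $a_k$ in $N_k$, if any. Stop at the first $T$ with $C(N_T)=\emptyset$.

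By substitutability, a student who is chosen at some stage remains chosen until she is removed. So $C(N_k)$ consists of the members of $N_k$ listed by stage $k$, and $N_T$ is the set of unlisted students. Append $N_T$ in any order, and let $\succ$ be the order of the list.

By LAD, $m_k=|C(N_k)|$ is non-increasing in $k$. Let $\kappa(x)=m_k$ for the first $k$ with $x\in C(N_k)$, and $\kappa(x)=0$ if there is none. Then $\kappa$ is non-increasing down the list. Let $\widehat C$ be the rule with rising standards defined by $(\succ,\kappa)$.

The set $C(N_k)$ is an initial segment of $N_k$. Its members satisfy $\mathrm{rank}_{N_k}(x)\le m_k\le\kappa(x)$. The other members of $N_k$ are chosen later or never, so they satisfy $\mathrm{rank}_{N_k}(x)>m_k\ge\kappa(x)$. Hence $\widehat C(N_k)=C(N_k)$ for every $k$.\medskip

\noindent\emph{Step 2: $C=\widehat C$.} We show by downward induction on $k$ that the two functions agree on all subsets of $N_k$. For $k=T$, both choose nobody from $N_T$, and hence, by consistency, from any of its subsets.

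Suppose that they agree on all subsets of $N_{k+1}$, and let $Y$ be a maximal subset of $N_k$ on which they differ. Then $a_k\in Y$, and $Y\ne N_k$ by Step 1. Take $x\in N_k\setminus Y$ and put $X=Y+x$. By maximality, $C(X)=\widehat C(X)$. Call this set $A$. By substitutability, $a_k\in A$.

If $x\notin A$, consistency gives $C(Y)=A=\widehat C(Y)$. If $x\in A$, then $x$ and $a_k$ have the same replacement in $X$, both under $C$ and under $\widehat C$. Therefore
$$C(Y)=(A-x)\cup\big(C(X-a_k)\setminus A\big),\qquad \widehat C(Y)=(A-x)\cup\big(\widehat C(X-a_k)\setminus A\big).$$
These sets coincide because $X-a_k\subseteq N_{k+1}$. In both cases we contradict the choice of $Y$. \hfill$\Box$

\section{Proof of Theorem \ref{hard}}\label{appB}

The contexts in the statement are regular, and DA can be computed in polynomial time. Two profiles certify local bossiness, so the problem is in coNP.

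For hardness we use the following NP-complete problem (Fortune, Hopcroft, and Wyllie, 1980). Given a directed graph $H$ without loops and four distinct vertices $a_1,b_1,a_2,b_2$, decide whether there are vertex-disjoint directed paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$.

The students are the vertices of $H$ and one more student $i$. The schools, with their eligible students in priority order, are:
\begin{itemize}
\item for each arc $(u,v)$ of $H$, an \emph{arc school} with one seat and list $u,v$;
\item a school $t$ with one seat and list $b_1,i,a_2$;
\item a school $s$ with one seat for $i$ alone and one seat with list $b_2,a_1$.
\end{itemize}
We claim that DA is locally bossy if and only if the two paths exist.\medskip

Suppose that the paths exist. Join them into a cycle by treating $t$ as a link from $b_1$ to $a_2$ and $s$ as a link from $b_2$ to $a_1$. Each student on the cycle lists the school of her incoming link and then that of her outgoing link. The other vertices list nothing. If $i$ lists only $s$, nobody is rejected and her class is $\{i,a_1\}$. If she lists $t,s$, she displaces $a_2$ from $t$. Each displaced student then displaces her successor on the cycle, until $b_1$ displaces $i$ from $t$. Student $i$ goes to $s$, and her class is $\{i,b_2\}$.\medskip

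Conversely, suppose that DA is locally bossy. By Theorem \ref{domain}(i), this can happen only at $s$. By Remark \ref{top}, there are matchings $\mu$ and $\nu$ as in Lemma \ref{gainers}, with $K=\{h\}$ and $\mu(h)=\nu(h)=s$, such that some member of $\mu(s)$ is in $I$. That student has a replacement. At $s$, only $b_2$ can have one, namely $a_1$. Hence $b_2\in I$, $h=i$, $\mu(s)=\{i,b_2\}$, and $\nu(s)=\{i,a_1\}$.

Every member of $I$ has a replacement, so she is assigned to a school under $\mu$. All classes keep their size, and each school loses at most one student. So there is a permutation $\pi$ of $I$ that maps each student to the one who takes her seat, and $\pi(b_2)=a_1$. If $x\in I$ holds the school of an arc $(u,v)$ under $\mu$, then $x=u$, because she has a replacement. Both her replacement and $\pi(x)$ are then $v$.

Follow the replacement graph of $\mu$ from $b_2$. By Lemmas \ref{acyclic} and \ref{gainers}(ii), the path stays in $I$ until it reaches $i$. Student $i$ can only be the replacement of $b_1$ at $t$. So $b_1$ lies on this path, belongs to $I$, and holds $t$ under $\mu$. Since $i$ stays at $s$, we have $\pi(b_1)=a_2$.

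All members of $I$ other than $b_1$ and $b_2$ hold arc schools. Hence the path follows $\pi$ from $b_2$ to $b_1$, and these two students lie on the same cycle of $\pi$. Every step of that cycle is an arc of $H$, except $b_2\mapsto a_1$ and $b_1\mapsto a_2$. Deleting those two steps leaves vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$. \hfill$\Box$

\end{document}
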